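\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\EE}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\EEst}[2]{\mathbb{E}\left[{#1}\ \middle|\ {#2}\right]}
\newcommand{\Ep}[2]{\mathbb{E}_{{#1}}\left[{#2}\right]}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\PPst}[2]{\mathbb{P}\left\{{#1}\ \middle|\ {#2}\right\}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\leb}{\textnormal{leb}}
\newcommand{\Unif}{\textnormal{Unif}}

\title{How long must a distribution-free confidence interval be? A short proof for binary regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

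\begin{document}
\maketitle

\begin{abstract}
In binary regression, a confidence interval for the conditional label probability that is valid under every distribution cannot shrink to a point when the features have no point masses and the labels are noisy. Barber (2020) found the sharp lower bound on its expected length. We give an elementary proof of this bound in full generality. The idea is to write down a hard alternative directly in terms of the interval's own conditional expected length. This removes both the variational problem and the measurable selection theorem from the original argument. The proof applies even when the distribution of the features is known. Separately, a one-parameter dual formula for the bound gives a short proof of Barber's matching upper bound.
\end{abstract}

\section{Introduction}

Suppose that $(X_1,Y_1),\dots,(X_{n+1},Y_{n+1})$ are independent draws from an unknown distribution $P$ on $\R^d\times\{0,1\}$. We see the first $n$ pairs and the test feature $X_{n+1}$, and we must report a set $\Ch_n(X_{n+1})\subseteq\R$ that is likely to contain $\pi_P(X_{n+1})$, where $\pi_P(x)=\PPst{Y=1}{X=x}$. If $\pi_P$ is known to be smooth, local averaging leads to intervals that shrink as $n$ grows. How short can the interval be if its validity may not rest on any such knowledge?

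\citet{barber} answered this question. For every nonatomic $P$ (that is, every $P$ without point masses), the expected length is at least an explicit quantity $L_\alpha(\Pi_P)$. This quantity depends only on the error level $\alpha$ and on the law $\Pi_P$ of $\pi_P(X)$, and it is attained asymptotically whenever $\pi_P$ can be estimated consistently. The proof of the lower bound solves a variational problem for each value of $\pi_P(X)$, and then uses a measurable maximum theorem to combine the corresponding worst cases.

\subsection{Summary of contributions}

We show that neither of these two steps is needed. We use the same notion of validity as \citet{barber}, which goes back to \citet[Section 5.2]{vovk}.

\begin{definition}\label{def:valid}
An algorithm $\Ch_n$ is \emph{$(1-\alpha)$-valid at $P$} if, for data drawn i.i.d.\ from $P$,
\[\PP{\pi_P(X_{n+1})\notin\Ch_n(X_{n+1})}\leq\alpha.\]
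It is a \emph{$(1-\alpha)$-distribution-free confidence interval} if it is $(1-\alpha)$-valid at every distribution on $\R^d\times\{0,1\}$.
\end{definition}

\noindent Theorems~\ref{thm:prediction}--\ref{thm:upper} below are due to \citet{barber} and keep their original numbers. Our contribution lies in the proofs.
\begin{itemize}
\item {\bf A direct proof of the lower bound.} The main result, Theorem~\ref{thm:lower}, follows from a short coupling (Lemma~\ref{lem:key}), one explicit random variable, and three substitutions into the formula for the bound. The whole argument is in Section~\ref{sec:proof} and Appendix~\ref{app:lower}, and it quotes no outside result.
\item {\bf A weaker hypothesis.} The proof uses validity only at distributions that have the same feature marginal $P_X$ as $P$. The sharp bound therefore also holds for algorithms that know $P_X$.
\item {\bf A short proof of the upper bound.} Lemma~\ref{lem:dual} expresses $L_\alpha$ as a maximum over one real parameter. From this we recover Theorem~\ref{thm:upper}, for the original algorithm and with the original error terms. The lower bound does not depend on this part.
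\end{itemize}

\subsubsection{Randomization and measurability}

The set $\Ch_n(x)$ need not be an interval. It may depend on an independent random seed, and probabilities and expectations average over this seed. As usual, the event $\{s\in\Ch_n(x)\}$ is taken to be jointly measurable in $s$, $x$, the training data and the seed. We write $\leb$ for Lebesgue measure and $y_+=\max\{y,0\}$.

\subsection{Related work}

\paragraph{Distribution-free inference for regression}
\citet[Proposition 5.1]{vovk} showed that a distribution-free confidence interval must often contain $0$ or $1$. \citet[Lemma 1]{barber} extended their construction, which resamples from a large finite pool of data, to show that the interval must cover any randomization of $\pi_P(X_{n+1})$ in $[0,1]$ with the correct conditional mean. Our Lemma~\ref{lem:key} is a version of that lemma. The mixtures of a point mass and a uniform distribution to which we apply it also come from \citet{barber}. What is new is the rule for choosing the mixture.

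Later work treats calibration \citep{gupta}, conditional medians \citep{medarametla}, and features that may have atoms \citep{lee}. The length bound of \citet{lee} applies more widely than Theorem~\ref{thm:lower}, but it does not give the sharp value $L_\alpha(\Pi_P)$. \citet[Chapter 11]{book} give a textbook account, including a width bound based on \citet{barber} and \citet{lee}. We know of no earlier proof of the sharp bound other than the original one.

\paragraph{Classical lower bounds}
Bounding the expected length of a confidence set through its coverage of alternative parameter values is an old technique; see \citet{pratt} and, in a nonparametric setting, \citet{low}. So is drawing a regression function independently on the cells of a fine partition \citep[Chapter 7]{devroye}. \citet{lee} use this device for the present coverage condition, and point out that it makes knowledge of $P_X$ irrelevant to their bound. We use it in place of resampling to prove Lemma~\ref{lem:key}.

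\section{Main results: lower bounds}

Throughout this section, $\alpha\in[0,1]$ and the sample size $n$ are arbitrary, and we write $T=\pi_P(X_{n+1})$.

\subsection{From confidence to prediction}

We start with the qualitative obstruction: an interval built for the label probability also has to cover the label.

\begin{theorem}[\citealp{barber}; see also \citealp{vovk}]\label{thm:prediction}
If $\Ch_n$ is a $(1-\alpha)$-distribution-free confidence interval and $P$ is nonatomic, then
\[\PP{Y_{n+1}\in\Ch_n(X_{n+1})}\geq1-\alpha.\]
\end{theorem}

\subsubsection{A coupling lemma}

The label can be replaced by any unbiased randomization of $T$.

\begin{lemma}\label{lem:key}
Let $P$ be nonatomic, and let $\Ch_n$ be $(1-\alpha)$-valid at every distribution with feature marginal $P_X$. Let $z:[0,1]^2\to[0,1]$ be a Borel function with $\int_0^1z(t,u)\,\mathsf{d}u=t$ for all $t$. If $U\sim\Unif[0,1]$ is independent of the data and the seed, then
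\[\PP{z(T,U)\notin\Ch_n(X_{n+1})}\leq\alpha.\]
\end{lemma}

\noindent The proof is in Appendix~\ref{app:lower}. Theorem~\ref{thm:prediction} is the case in which $z(t,u)$ is the indicator of $\{u\leq t\}$.

\subsection{The sharp bound on length}

For $t\in[0,1]$, let $\tau=\tau(t)=\min\{t,1-t\}$. For $a\in[0,1]$, set $\ell(t,a)=0$ if $\tau=0$, and otherwise set
\begin{equation}\label{eqn:ell}
\ell(t,a)=\begin{cases}
2\tau(1-a), & \frac12\leq a\leq1,\\[2pt]
\tau/(2a), & \tau\leq a\leq\frac12,\\[2pt]
1-a/(2\tau), & 0\leq a\leq\tau.
\end{cases}
\end{equation}
The formulas agree wherever their ranges overlap. For a distribution $Q$ on $[0,1]$, let
\[L_\alpha(Q)=\inf\left\{\int\ell(t,a(t))\,\mathsf{d}Q(t)\ :\ a:[0,1]\to[0,1]\textnormal{ measurable},\ \int a\,\mathsf{d}Q\leq\alpha\right\}.\]

\begin{theorem}[\citealp{barber}]\label{thm:lower}
If $\Ch_n$ is a $(1-\alpha)$-distribution-free confidence interval and $P$ is nonatomic, then
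\[\EE{\leb(\Ch_n(X_{n+1}))}\geq L_\alpha(\Pi_P),\]
where $\Pi_P$ is the law of $T$.
\end{theorem}

\noindent Validity enters the proof only through Lemma~\ref{lem:key}, so it is needed only at distributions with feature marginal $P_X$.

\subsubsection{Proof of Theorem~\ref{thm:lower}}\label{sec:proof}

Let $C=\Ch_n(X_{n+1})\cap[0,1]$, and let $\lambda:[0,1]\to[0,1]$ be a Borel function with $\lambda(T)=\EEst{\leb(C)}{T}$. For $0<t<1$, suppressing the argument $t$, define
\begin{equation}\label{eqn:choice}
w=\min\big\{1,\,2\max\{\tau,\lambda\}\big\},\qquad q=\frac{2\tau}{w},\qquad a=q\Big(1-\frac{\lambda}{w}\Big).
\end{equation}
Since $w\geq2\tau$ and $w\geq\lambda$, we have $q\in(0,1]$ and $a\in[0,1]$. Put
\[z(t,u)=\begin{cases}w\,(1-u/q)_+, & t\leq\frac12,\\ 1-w\,(1-u/q)_+, & t>\frac12.\end{cases}\]
For $t\in\{0,1\}$, put $z(t,u)=t$ and $a(t)=0$. All of these functions are Borel.

For $0<t<1$, the variable $z(t,U)$ is a mixture. With probability $1-q$ it equals an endpoint of $[0,1]$ nearest to $t$. With probability $q$ it is uniform on the subinterval of length $w$ adjoining that endpoint. Its mean distance from the endpoint is $qw/2=\tau$, so its mean is $t$ and Lemma~\ref{lem:key} applies.

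A uniform point in an interval of length $w$ misses $C$ with probability at least $1-\leb(C)/w$. Hence, on the event $\{0<T<1\}$,
\[\PPst{z(T,U)\notin C}{T}\geq q(T)\left(1-\frac{\EEst{\leb(C)}{T}}{w(T)}\right)=a(T).\]
Off this event $a(T)=0$, so Lemma~\ref{lem:key} gives $\EE{a(T)}\leq\alpha$.

Now substitute \eqref{eqn:choice} into \eqref{eqn:ell}, for $0<t<1$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l|l}
\textnormal{case} & w & \multicolumn{1}{c|}{a} & \multicolumn{1}{c}{\ell(t,a)}\\ \hline
\lambda\leq\tau & 2\tau & 1-\lambda/(2\tau)\in[\frac12,1] & 2\tau(1-a)=\lambda\\
\tau\leq\lambda\leq\frac12 & 2\lambda & \tau/(2\lambda)\in[\tau,\frac12] & \tau/(2a)=\lambda\\
\frac12\leq\lambda & 1 & 2\tau(1-\lambda)\in[0,\tau] & 1-a/(2\tau)=\lambda
\end{array}
\]
For $t\in\{0,1\}$ we have $\ell(t,a(t))=0\leq\lambda(t)$. By the definition of $L_\alpha$, it follows that
\[L_\alpha(\Pi_P)\leq\EE{\ell(T,a(T))}\leq\EE{\lambda(T)}\leq\EE{\leb(\Ch_n(X_{n+1}))}.\tag*{$\square$}\]

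\subsubsection{Interpreting the construction}

The choice \eqref{eqn:choice} comes from a simple tradeoff. The mean constraint $qw=2\tau$ says that a wider uniform component must carry less mass. Against a set of expected length $\lambda$, the width $w\in[2\tau,1]$ forces an error rate of at least $2\tau(w^{-1}-\lambda w^{-2})$. This is largest at $w=2\lambda$, truncated to the allowed range.

The table also reveals a symmetry. Its third column is $\ell(t,\lambda)$, so for $0<t<1$ the map $\ell(t,\cdot)$ is its own inverse. The function that converts an error rate into a minimal length also converts a length into a minimal error rate.

\subsubsection{Comparison to the original proof}

\citet{barber} starts from the error rate. There, $a(t)$ is the largest conditional error rate over a family of mixtures with mean $t$, and a variational lemma turns it into a bound on length. To show that $\EE{a(T)}\leq\alpha$, a maximizing mixture must be selected measurably in $t$. This is done with the measurable maximum theorem \citep[Theorem 18.19]{aliprantis}, after checking separability, compactness and continuity in total variation distance.

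We start from the length instead. The single number $\lambda(t)$ determines a mixture that is hard enough, though it need not be the hardest one for the given algorithm. No optimization or selection is left to carry out.

\section{Main results: upper bounds}

We now turn to sharpness. In this section $\alpha\in(0,1]$, and $P$ may have atoms.

\subsection{A dual formula}

To analyze an algorithm, we need to know how $L_\alpha$ changes when label probabilities are replaced by estimates. Ordinary Lagrangian duality gives the answer.

\begin{lemma}\label{lem:dual}
Let $\phi_\mu(t)=\min\{1,\,\mu,\,\sqrt{2\mu\tau(t)}\}$. For every distribution $Q$ on $[0,1]$,
\begin{equation}\label{eqn:dual}
L_\alpha(Q)=\max_{\mu\geq0}\left\{\int\phi_\mu\,\mathsf{d}Q-\mu\alpha\right\}.
\end{equation}
Consequently, for any jointly distributed $T\sim Q$ and $T'\sim Q'$ in $[0,1]$,
\begin{equation}\label{eqn:stable}
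L_\alpha(Q')\leq L_\alpha(Q)+\sqrt{\frac2\alpha}\;\EE{\big|\sqrt{\tau(T')}-\sqrt{\tau(T)}\big|}.
\end{equation}
\end{lemma}

\subsection{Attaining the bound}

We recall the algorithm of \citet[Section 3.2]{barber} in compact notation. Fix a measurable partition $\R^d=\Xcal_1\cup\dots\cup\Xcal_M$, and let $m(x)$ be the index of the cell containing $x$. Write
\[p_m=\PP{X\in\Xcal_m},\quad \pi_m=\PPst{Y=1}{X\in\Xcal_m},\quad \Delta=\EE{|\pi_P(X)-\pi_{m(X)}|},\]
with $\pi_m=\frac12$ if $p_m=0$. Let $N_m$ count the training points in $\Xcal_m$, and let $\widehat\pi_m$ be their average label. With $\kappa=\log(4Mn/\alpha)$ and $h(y,\eps)=y+\sqrt{y\eps}+\eps$, define
\[\tilde p_m=h\Big(\frac{N_m}{n},\frac{3\kappa}{n}\Big),\qquad
I_m=\Big[1-h\Big(1-\widehat\pi_m,\frac{2\kappa}{N_m}\Big),\ h\Big(\widehat\pi_m,\frac{2\kappa}{N_m}\Big)\Big],\]
with $I_m=[0,1]$ if $N_m=0$. Let $\tilde\pi_m$ be the point of $I_m$ closest to $\frac12$. Choose $(\tilde a_1,\dots,\tilde a_M)\in[0,1]^M$ to
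\begin{equation}\label{eqn:program}
\textnormal{minimize }\sum_m\tilde p_m\,\ell(\tilde\pi_m,a_m)\quad\textnormal{subject to}\quad\sum_m\tilde p_ma_m\leq\alpha.
\end{equation}
Next, for $s\in[0,1]$, define
\[f_{t,a}(s)=\begin{cases}
(1-a)\mathbf{1}\{s=0\}, & t=0,\\
(1-as/t)_+, & 0<t<\frac12,\ a<\frac12,\\
2(1-a)\big(1-s/(2t)\big)_+, & 0<t<\frac12,\ a\geq\frac12,\\
1-a, & t=\frac12,
\end{cases}\]
and $f_{t,a}(s)=f_{1-t,a}(1-s)$ for $t>\frac12$. With an independent seed $W\sim\Unif[0,1]$, the algorithm returns
\begin{equation}\label{eqn:algorithm}
\Ch_n(x)=\big\{s\in[0,1]:f_{\tilde\pi_{m(x)},\tilde a_{m(x)}}(s)\geq W\big\}.
\end{equation}

\begin{theorem}[\citealp{barber}]\label{thm:upper}
For $n\geq2$, the algorithm \eqref{eqn:algorithm} is a $(1-\alpha)$-distribution-free confidence interval. There is a universal constant $c$ such that, for every $P$,
\[\EE{\leb(\Ch_n(X_{n+1}))}\leq L_\alpha(\Pi_P)+\sqrt{\frac{2\Delta}{\alpha}}+c\sqrt{\frac{M\log n}{\alpha n}}.\]
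\end{theorem}

\noindent Appendix~\ref{app:upper} proves Lemma~\ref{lem:dual} and then this theorem, with $c=31$. As \citet[Corollary 1]{barber} shows, both error terms tend to zero if the partition is obtained by suitably binning a consistent estimate of $\pi_P$, fitted on a separate half of the sample.

\section{Discussion}

The sharp lower bound rests on two facts. A finite sample with nonatomic features cannot detect unbiased noise that is added to the regression function at a fine enough scale. And a set of length $\lambda$ captures at most a fraction $\lambda/w$ of an interval of length $w$. Choosing $w$ as a function of $\lambda$ combines them with no loss in the constant.

The proof of Lemma~\ref{lem:key} works equally well for labels with finitely many values, with $z$ taking values in the probability simplex. The choice \eqref{eqn:choice}, however, is specific to an interval. It would be interesting to find an equally explicit choice that gives the minimal volume of a confidence set for three or more classes.

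\appendix

\section{Additional proofs: lower bounds}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:key}}

Partition $\R^d$ into half-open cubes of side $1/k$. Attach i.i.d.\ $\Unif[0,1]$ variables to the cubes, independently of everything else, and let $V(x)$ be the variable attached to the cube containing $x$. Define the random regression function
\[\pi'(x)=z(\pi_P(x),V(x)).\]
Keep the features $X_1,\dots,X_{n+1}$. Given these and $V$, draw independent labels $Y_i'\sim\textnormal{Bernoulli}(\pi'(X_i))$ for $i\leq n$. Let $C'$ be the output of the algorithm at $X_{n+1}$ when it is trained on $(X_i,Y_i')_{i\leq n}$.

Given $V$, the new data are i.i.d.\ from a distribution with feature marginal $P_X$ and label probability $\pi'$. Validity at this distribution, averaged over $V$, gives $\PP{\pi'(X_{n+1})\notin C'}\leq\alpha$.

Now condition on the features instead, on the event $\Dcal_k$ that they lie in $n+1$ different cubes. Then $V(X_1),\dots,V(X_{n+1})$ are i.i.d.\ uniform. Hence $Y_1',\dots,Y_n',V(X_{n+1})$ are independent, and $Y_i'$ has mean $\int_0^1z(\pi_P(X_i),u)\,\mathsf{d}u=\pi_P(X_i)$. These variables therefore have the same conditional law as $Y_1,\dots,Y_n,U$, and so
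\[\PP{z(T,U)\notin\Ch_n(X_{n+1}),\ \Dcal_k}=\PP{\pi'(X_{n+1})\notin C',\ \Dcal_k}\leq\alpha.\]
Since $P$ is nonatomic and the label is binary, $P_X$ is nonatomic. The features are thus distinct almost surely, so $\PP{\Dcal_k}\to1$ as $k\to\infty$. This proves the lemma.\qed

\section{Additional proofs: upper bounds}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:dual}}

If $\tau>0$, then $a\mapsto\ell(t,a)$ is convex: its derivative is $-1/(2\tau)$ on $[0,\tau]$, is $-\tau/(2a^2)$ on $[\tau,\frac12]$, and is $-2\tau$ on $[\frac12,1]$. So $\ell(t,a)+\mu a$ is minimized at $a=0$ if $\mu\geq1/(2\tau)$, at $a=1$ if $\mu<2\tau$, and at $a=\sqrt{\tau/(2\mu)}$ otherwise. The minimum is $1$, $\mu$ or $\sqrt{2\mu\tau}$ respectively, which in each case equals $\phi_\mu(t)$. If $\tau=0$, the minimum is $0=\phi_\mu(t)$, attained at $a=0$. Call the minimizer $a_\mu(t)$.

Integrating $\ell(t,a(t))\geq\phi_\mu(t)-\mu a(t)$ proves ``$\geq$'' in \eqref{eqn:dual}. For the converse, the function $\beta\mapsto L_\beta(Q)$ is nonincreasing on $[0,1]$, and it is convex because $\ell$ is convex in $a$. It therefore has a supporting line at $\alpha$ with some slope $-\mu\leq0$ (take $\mu=0$ if $\alpha=1$). With $\beta=\int a_\mu\,\mathsf{d}Q$, we get
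\[L_\alpha(Q)+\mu\alpha\leq L_\beta(Q)+\mu\beta\leq\int\big(\ell(t,a_\mu(t))+\mu a_\mu(t)\big)\,\mathsf{d}Q(t)=\int\phi_\mu\,\mathsf{d}Q.\]

Finally, let $\mu$ attain the maximum for $Q'$. Since $\phi_\mu\leq1$ and $L_\alpha(Q')\geq0$, we have $\mu\leq1/\alpha$. Thus $\phi_\mu$ is $\sqrt{2/\alpha}$-Lipschitz as a function of $\sqrt\tau$. Using this same $\mu$ in \eqref{eqn:dual} for $Q$ gives \eqref{eqn:stable}.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}

We use three properties of $f_{t,a}$ that can be read off its formula. It is convex. It satisfies $f_{t,a}(s)\geq1-a$ whenever $t$ lies between $s$ and $\frac12$, endpoints included. Its integral over $[0,1]$, which is the area of a triangle or trapezoid, equals $\ell(t,a)$. Given the training data, a point $s$ belongs to $\Ch_n(x)$ with probability $f_{\tilde\pi_{m(x)},\tilde a_{m(x)}}(s)$. Note also that $\kappa\geq\log8>2$.

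\paragraph{Coverage}
This step follows the original argument. If $N\widehat t\sim\textnormal{Binomial}(N,t)$ and $\eps=2\kappa/N$, the Chernoff bound \citep[Theorem 2.3(c)]{mcdiarmid} states that $t\leq\widehat t+\sqrt{t\eps}$ with probability at least $1-e^{-\kappa}$. This inequality implies $\sqrt t\leq\sqrt{\widehat t}+\sqrt\eps$, and hence $t\leq h(\widehat t,\eps)$. Apply it to each $p_m$ and, given $N_m\geq1$, to $\pi_m$ and $1-\pi_m$. The event
\[\Ecal=\big\{p_m\leq h(N_m/n,\,2\kappa/n)\textnormal{ and }\pi_m\in I_m\textnormal{ for all }m\big\}\]
then fails with probability at most $3Me^{-\kappa}\leq\alpha/n$.

On $\Ecal$, we have $\tilde p_m\geq p_m+\kappa/n\geq p_m\cdot n/(n-1)$, and $\tilde\pi_m$ lies between $\pi_m$ and $\frac12$. By Jensen's inequality within each cell, the error probability given the training data is at most
\[\sum_mp_m\big(1-f_{\tilde\pi_m,\tilde a_m}(\pi_m)\big)\leq\sum_mp_m\tilde a_m\leq\Big(1-\frac1n\Big)\alpha.\]
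Adding the probability that $\Ecal$ fails proves validity.

\paragraph{Length}
Given the training data, the expected length is $\sum_mp_m\ell(\tilde\pi_m,\tilde a_m)$. Let
\[S=\sum_m\tilde p_m>1,\qquad Q=\sum_m\frac{\tilde p_m}{S}\,\delta_{\tilde\pi_m},\qquad\widetilde\Pi=\sum_mp_m\delta_{\tilde\pi_m}.\]
Any function $a$ that is feasible for $L_{\alpha/S}(Q)$ gives a feasible vector $(a(\tilde\pi_m))_m$ in \eqref{eqn:program}. On $\Ecal$ we have $p_m\leq\tilde p_m$, so using \eqref{eqn:dual} twice, together with $\phi_\mu\leq1$, we obtain
\begin{align*}
\sum_mp_m\ell(\tilde\pi_m,\tilde a_m)\leq S\,L_{\alpha/S}(Q)
&=\max_{\mu\geq0}\Big\{\sum_m\tilde p_m\phi_\mu(\tilde\pi_m)-\mu\alpha\Big\}\\
&\leq L_\alpha(\widetilde\Pi)+S-1.
\end{align*}
Put $D_m=|\sqrt{\tau(\tilde\pi_m)}-\sqrt{\tau(\pi_m)}|$. Apply \eqref{eqn:stable} to $\pi_P(X)$ and $\tilde\pi_{m(X)}$, for a fresh $X\sim P_X$, and use the triangle inequality through $\pi_{m(X)}$. Since $|\sqrt{\tau(s)}-\sqrt{\tau(t)}|\leq\sqrt{|s-t|}$, Jensen's inequality yields
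\begin{equation}\label{eqn:length}
\EE{\leb(\Ch_n(X_{n+1}))}\leq L_\alpha(\Pi_P)+\sqrt{\frac{2\Delta}{\alpha}}+\sqrt{\frac2\alpha}\sum_mp_m\EE{D_m}+\EE{S-1}+\frac\alpha n.
\end{equation}

\paragraph{Sampling error}
By Cauchy--Schwarz, $S-1\leq\sqrt{3M\kappa/n}+3M\kappa/n$. If $N_m\geq1$, then $\tau(\widehat\pi_m)\leq\tau(\tilde\pi_m)\leq h(\tau(\widehat\pi_m),2\kappa/N_m)$. Since $h(y,\eps)\leq(\sqrt y+\sqrt\eps)^2$, it follows that
\[D_m\leq\sqrt{\frac{2\kappa}{N_m}}+\frac{|\widehat\pi_m-\pi_m|}{\sqrt{\tau(\pi_m)}}.\]
The last term is read as zero if $\tau(\pi_m)=0$, since then $\widehat\pi_m=\pi_m$ almost surely. Given $N_m$, the estimate $\widehat\pi_m$ has mean $\pi_m$ and variance at most $\tau(\pi_m)/N_m$. Therefore
\[\EEst{D_m^2}{N_m}\leq\frac{4\kappa+2}{N_m}\leq\frac{10\kappa}{N_m+1},\]
and the final bound holds trivially when $N_m=0$. Because $N_m\sim\textnormal{Binomial}(n,p_m)$,
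\[\EE{\frac{p_m}{N_m+1}}=\frac{1-(1-p_m)^{n+1}}{n+1}\leq\frac1n,\]
and Cauchy--Schwarz gives $\sum_mp_m\EE{D_m}\leq\sqrt{10M\kappa/n}$.

Let $r=\sqrt{M\log n/(\alpha n)}$. If $r\geq1$, the claimed length bound is trivial. If $r<1$, then $M/\alpha\leq2n$, so $\kappa\leq\log(8n^2)\leq5\log n$. The last three terms of \eqref{eqn:length} are then at most $10r$, $19r$ and $2r$, which proves the theorem with $c=31$.\qed

\end{document}
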